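\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\IC}{\mathbb C}
\newcommand{\IF}{\mathbb F}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\cala}{\mathcal A}
\newcommand{\calb}{\mathcal B}
\newcommand{\cald}{\mathcal D}
\newcommand{\cale}{\mathcal E}
\newcommand{\calm}{\mathcal M}
\newcommand{\calp}{\mathcal P}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\End}{end}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\iso}{iso}
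\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\mor}{mor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Split}{Split}

\title[Splitting and M\"obius inversion without property EI]
{Splitting and $K$-theoretic M\"obius inversion for categories
without property EI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We remove the EI-hypothesis from L\"uck's splitting of the projective class
group of a category and from the $K$-theoretic M\"obius inversion of Fiore,
L\"uck, and Sauer. If $\Gamma$ is a quasi-finite category in which idempotents
split and $R$ is any ring, then $K_0(R\Gamma)$ is the direct sum of the groups
$K_0(R\aut(x))$. In particular, $K_0$ of the ring of a finite monoid is the sum
of the $K_0$-groups of the group rings of its maximal subgroups. M\"obius
inversion by chains extends to all these categories when modules are evaluated
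modulo degenerate elements. For ordinary evaluation and finite $\Gamma$,
M\"obius inversion holds over every ring for which it can be formulated if and
only if the Cartan determinant of $\IC\Gamma$ is $\pm1$. We also prove the
compatibility with the $L^2$-rank without condition~(I), and draw consequences
for Leinster's Euler characteristic.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction and statement of results}

M\"obius inversion recovers a function on a finite poset from its sums over
lower intervals. It works because the incidence matrix of a poset is triangular
with ones on the diagonal. For a category, the place of this matrix is taken by
the matrix of morphism sets. Leinster~\cite{Leinster} inverts the matrix of
their cardinalities. L\"uck~\cite[Chapter~16]{Lueck} and
Fiore--L\"uck--Sauer~\cite{FLS} retain the actions of the automorphism groups
and invert the resulting operator on projective class groups. Their inversion
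is confined to \emph{EI-categories}, those in which all endomorphisms are
invertible, since this is what keeps the matrix triangular. The hypothesis
excludes every finite monoid which is not a group, and the category of sets
with at most $n$ elements for $n\ge2$. The purpose of this paper is to
remove it.

Let $\Gamma$ be a small category and $R$ a ring. An \emph{$R\Gamma$-module} is
a contravariant functor from $\Gamma$ to $R$-modules. Write $R[x]$ for the
group ring $R\aut(x)$ and put
\[
\Split K_0(R\Gamma)=\bigoplus_{\overline x\in\iso(\Gamma)}K_0(R[x]).
\]
Induction from the automorphism groups and evaluation at the objects give
\[
\Split K_0(R\Gamma)\xrightarrow{\ E\ }K_0(R\Gamma)
\xrightarrow{\ \Res\ }\Split K_0(R\Gamma),\qquad \omega=\Res\circ E,
\]
the second map under a finiteness condition. For EI-categories, $E$ is
bijective by L\"uck~\cite[Theorem~10.34 on page~196]{Lueck}. The $K$-theoretic
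M\"obius inversion of Fiore--L\"uck--Sauer~\cite[Theorem~6.22]{FLS} concerns a
quasi-finite EI-category (see Definition~\ref{def:quasi-finite}) such that the
stabilizers of the right $\aut(y)$-sets $\mor(y,x)$ have order invertible in
$R$. It says that $\Res$ and $\omega$ are then bijective, and that
$\mu=\omega^{-1}$ is an alternating sum over chains of objects. This computes
the finiteness obstruction of $\Gamma$.

Our first result is that the splitting needs only that idempotents split, that
is, that $\Gamma$ is \emph{Cauchy complete}. \emph{For every Cauchy complete
quasi-finite category $\Gamma$ and every ring $R$, the map $E$ is bijective.}
Theorem~\ref{the:splitting} proves this for the larger class of \emph{Fitting
categories} of Section~\ref{sec:basics}, which also contains all EI-categories.
Splitting idempotents does not change the category of modules. So we obtain
$K_0(R\Gamma)$ for every quasi-finite category, and for a finite monoid $M$ we
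get
\[
K_0(RM)\cong\bigoplus_J K_0(RG_J),
\]
where $G_J$ runs through the maximal subgroups, one for each regular
$\mathcal J$-class.

Section~\ref{sec:moebius} treats M\"obius inversion. Without property EI the
map $\Res$ need not be bijective, and we answer this in two ways. First, we
evaluate a module modulo its degenerate elements, of which there are none in
the EI case. \emph{With this change the inversion formula of
Fiore--L\"uck--Sauer holds for every Cauchy complete quasi-finite category},
under their hypothesis on $R$; a variant holds for every ring
(Theorem~\ref{the:chains}). Second, we determine the finite Cauchy complete
categories for which no change is needed. Let $p_\Gamma\in\IZ[t]$ be the
characteristic polynomial of $\omega$ for $R=\IC$. We prove in
Theorem~\ref{the:cartan} that
\[
p_\Gamma(\omega)^2=0\quad\text{on }\Split K_0(R\Gamma)
\]
for every ring $R$ over which $\Res$ is defined. Consequently \emph{$\Res$ is
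bijective for all these rings if and only if the Cartan determinant of
$\IC\Gamma$ is $\pm1$.} The orders of the automorphism groups need not be
invertible in $R$. Corollary~\ref{cor:blocks} extends the sufficiency of this
criterion to a class of infinite categories which includes every EI-category
for which $\Res$ is defined.

The compatibility of M\"obius inversion with the $L^2$-rank is proved
in~\cite[Theorem~6.34]{FLS} under a condition~(I) on the automorphism groups,
which follows from the Farrell--Jones Conjecture. Theorem~\ref{the:L2} removes
this condition. In Section~\ref{sec:leinster} we show that a finite Cauchy
complete category of type (FP$_\IZ$) has an integral weighting whose sum is the
Euler characteristic of its classifying space.

The closest earlier results beyond EI-categories that we know of are the
following. For a finite monoid over a field, the bijectivity of $E$ follows
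from the Clifford--Munn--Ponizovski\u{\i} classification of simple modules; see
Steinberg~\cite[Theorem~5.5]{Steinberg-book}. Fiore--L\"uck--Sauer prove that
$E$ is injective for directly finite categories, and compute $K_0(R\Gamma)$ by
hand in three examples without property
EI~\cite[Lemma~3.9, Example~2.18, Sections~9 and~10]{FLS}.
Chen--Xi~\cite{Chen-Xi} split the $K$-theory of a ring along an idempotent
ideal which is stratifying and has a finite projective resolution; we assume
neither property. Steinberg~\cite{Steinberg-modular} shows that, for finite
monoids with aperiodic stabilizers, nonsingularity of the Cartan matrix passes
from $\IC$ to fields of positive characteristic. This is a forerunner of
Theorem~\ref{the:cartan} over fields, and by Eisele~\cite{Eisele} it fails for
arbitrary finite monoids.

Section~\ref{sec:examples} marks the limits of the results. Neither axiom of a
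Fitting category can be dropped, and the splitting fails for $K_1$. We also
construct a quasi-finite category with infinite automorphism groups for which
$\Res$ is bijective over $\IC$ but not over a certain $\IC$-algebra. For such
categories we have no general criterion for the bijectivity of $\Res$.

\tableofcontents

\section{Basics about modules and retracts}\label{sec:basics}

This section fixes notation and introduces Fitting categories. We show that
their endomorphisms satisfy a form of Fitting's lemma, and that splitting the
idempotents of a quasi-finite category produces a Fitting category.

Categories are small. Rings are associative and unital, but need not be
commutative, and modules are right modules. The $R\Gamma$-module
$P_x=R\mor(?,x)$ satisfies $\hom(P_x,P_y)=R\mor(x,y)$. The finitely generated
projective $R\Gamma$-modules are the summands of finite sums of the $P_x$, and
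$K_0(R\Gamma)$ is their Grothendieck group. The map $E$ is induced by the
functors
\[
E_xQ=Q\otimes_{R[x]}R\mor(?,x).
\]
We write $\End(x)$ for the monoid $\mor(x,x)$, and we identify the set
$\iso(\Gamma)$ of isomorphism classes with a set of representatives. A
\emph{finite projective resolution} has finite length and finitely generated
terms. A module with such a resolution has a class in $K_0$, the alternating
sum of the terms. If the constant module $\underline R$ has one, then $\Gamma$
is \emph{of type (FP$_R$)}, and $o(\Gamma;R)=[\underline R]$ is its
\emph{finiteness obstruction}.

\begin{definition}[Quasi-finite, finite, and free categories
{\cite[Definition~6.6]{FLS}}]\label{def:quasi-finite}
A category $\Gamma$ is \emph{quasi-finite} if for each $x$ only finitely many
$y\in\iso(\Gamma)$ have $\mor(y,x)\ne\emptyset$, and each right $\aut(y)$-set
$\mor(y,x)$ has finitely many orbits and finite stabilizers. It is
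\emph{finite} if $\iso(\Gamma)$ and all morphism sets are finite. It is
\emph{free} if each $\aut(x)$ acts freely on each $\mor(y,x)$ from the left.
\end{definition}

The \emph{stabilizer} of a morphism $f\colon y\to x$ always means
$\{g\in\aut(y)\mid fg=f\}$. Call two objects equivalent if each admits a
morphism to the other. The full subcategories on the equivalence classes are
the \emph{blocks} of $\Gamma$. A category is EI if and only if its blocks are
groupoids.

The \emph{Cauchy completion} $\Gamma^\natural$ has as objects the pairs $(x,e)$
with $e\in\End(x)$ idempotent, and $\mor((y,e'),(x,e))=e\mor(y,x)e'$.
Restriction along $\Gamma\subseteq\Gamma^\natural$ is an equivalence of module
categories, so $K_0(R\Gamma)\cong K_0(R\Gamma^\natural)$. If $\Gamma$ is Cauchy
complete, it is equivalent to $\Gamma^\natural$.

We call $y$ a \emph{proper retract} of $x$, and write $y\prec x$, if there is a
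split monomorphism $y\to x$ which is not an isomorphism.

\begin{definition}[Fitting category]\label{def:fitting}
A category is a \emph{Fitting category} if it satisfies the following two
conditions.
\begin{itemize}
\item[(F1)] There is no infinite sequence $x_0\succ x_1\succ x_2\succ\cdots$.
\item[(F2)] For every object $x$ and every finite set $T$ of non-invertible
endomorphisms of $x$, there is $n\ge1$ such that each product of $n$ elements
of $T$ factors through a proper retract of $x$.
\end{itemize}
\end{definition}

Under (F1) no object is a proper retract of itself. Hence an endomorphism with
a one-sided inverse is invertible, and the non-invertible elements of $\End(x)$
form a two-sided ideal.

\begin{example}[EI-categories and vector spaces]
An EI-category is a Fitting category, as it has neither proper retracts nor
non-invertible endomorphisms. A skeleton of the category of finite-dimensional
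vector spaces over any field is a Fitting category, with $n=1$ in (F2).
\end{example}

An element $f$ of a monoid $M$ is \emph{group-bound} if
$f^m\in f^{m+1}M\cap Mf^{m+1}$ for some $m\ge1$. The first part of the next
lemma is due to Drazin~\cite{Drazin}, and the passage from $ba$ to $ab$ in the
second part is an idea of Cline~\cite{Cline}.

\begin{lemma}[Fitting idempotents]\label{lem:fitting}\
\begin{enumerate}
\item If $f\in M$ is group-bound, there are $m\ge1$ and an idempotent $e$ with
$ef=fe$, $f^me=f^m$, and $e\in f^kM$ for all $k\ge1$. We call $e$ a
\emph{Fitting idempotent} of $f$.
\item Every endomorphism $f$ of an object $x$ in a Fitting category is
group-bound. If $f$ is not invertible, its Fitting idempotent factors through a
proper retract of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $f^m=f^{m+1}u=vf^{m+1}$. Then $f^m=f^{m+k}u^k=v^kf^{m+k}$ for all $k$.
Put $e=v^mf^{2m}u^m=f^mu^m=v^mf^m$. We get $e\in f^kM$ and $f^me=f^m=ef^m$,
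hence $e^2=e$. Also $ef=v^mf^{m+1}=efe=f^{m+1}u^m=fe$.

(ii) We use induction over $\prec$, which (F1) allows. Automorphisms are
group-bound. Otherwise $f^n=ab$ with $b\colon x\to y$, $a\colon y\to x$, and
$y\prec x$, by (F2). By induction $(ba)^m=(ba)^{m+2}u=v(ba)^{m+2}$ for some
$m$ and some $u,v\in\End(y)$. Hence
\[
(ab)^{m+1}=a(ba)^mb=(ab)^{m+2}\,aub=avb\,(ab)^{m+2},
\]
so $f$ is group-bound. Its Fitting idempotent lies in $f^n\End(x)$ and
therefore factors through $y$.
\end{proof}

\begin{lemma}[Quasi-finite categories give Fitting categories]
\label{lem:quasi-finite}
Suppose that for every object $x$ of $\Gamma$ the right $\aut(x)$-set $\End(x)$
has finitely many orbits and finite stabilizers. Then $\Gamma^\natural$ is a
Fitting category.
\end{lemma}

\begin{proof}
Let $M=\End(x)$ and $G=\aut(x)$. We first show that every $f\in M$ is
group-bound. Since $f$ acts on the finite set $M/G$ from the left, some
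positive power $h$ of $f$ satisfies $h^2G=hG$, say $h^2=hg$ with $g\in G$. Then
$h\in h^2M$, and $h^{k+1}=hg^k$ for all $k\ge0$. Left multiplication by $h$ is
a $G$-map from the orbit $hG$ to itself. It is bijective because the
stabilizers are finite. Choose $k\ge1$ such that $g^k$ acts trivially on $M/G$
from the left. Since $h\cdot h^kg^{-k}=h$, left multiplication by $h^kg^{-k}$
is the identity of $hG$. As $h^k$ and $g^{-k}$ both permute $hG$, the same
holds for $g^{-k}h^k$. Thus $h=g^{-k}h^{k+1}\in Mh^2$, and $f$ is group-bound.

The monoid $M$ has finitely many principal right ideals, since $M/G$ is finite.
Both properties pass to $eMe$ for an idempotent $e$. Indeed, for $f\in eMe$ the
equation $f^m=f^{m+1}u$ implies $f^m=f^{m+1}(eue)$, likewise on the other side,
and $f\cdot eMe=(fM)e$ is determined by $fM$. From now on let $x$ be an object
of $\Gamma^\natural$ and $M=\End(x)$.

A sequence $x\succ x_1\succ x_2\succ\cdots$ yields idempotents
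$\id=e_0,e_1,\dots$ in $M$ with $e_ie_{i+1}=e_{i+1}e_i=e_{i+1}\ne e_i$. The
right ideals $e_iM$ decrease strictly, so the sequence is finite. This proves
(F1).

Let $n$ be the number of principal right ideals of $M$, let $t_1,\dots,t_n$ be
non-invertible, and put $w_i=t_1\cdots t_i$ for $0\le i\le n$. There are $i<j$
with $w_iM=w_jM$. Hence $w_i=w_iv$ for some $v\in t_{i+1}M$, and $v$ is not
invertible. For its Fitting idempotent $e$ we get $w_i=w_iv^m=w_iv^me=w_ie$. We
have $e\ne\id$ because $e\in vM$. So $e$ splits through a proper retract of
$x$, and $w_n$ factors through this retract. This proves (F2).
\end{proof}

\section{Splitting the projective class group without property EI}
\label{sec:splitting}

We prove the splitting by adjoining one object at a time. At each step the
endomorphism ring of the new object, taken modulo the earlier objects, is an
extension of its group ring by a nil ideal. The main point is that invertible
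matrices over this quotient can be lifted, and Fitting idempotents provide the
lifts.

\begin{theorem}[Splitting of $K_0(R\Gamma)$ for Fitting categories]
\label{the:splitting}
For every Fitting category $\Gamma$ and every ring $R$, the homomorphism
\[
E\colon\Split K_0(R\Gamma)\to K_0(R\Gamma)
\]
is bijective. We denote its inverse by $S$.
\end{theorem}

By (F1) we can well-order $\iso(\Gamma)$ so that $y\prec x$ implies $y<x$. For
$D\subseteq\iso(\Gamma)$ let $\calp_D$ be the category of summands of finite
sums of modules $P_y$ with $y\in D$. For the next two lemmas fix
$x\in\iso(\Gamma)$ and put
\[
M=\End(x),\qquad \calb=\calp_{\{y<x\}},\qquad \cala=\calp_{\{y\le x\}}.
\]
Let $\cala/\calb$ be the additive category obtained from $\cala$ by dividing
out the morphisms which factor through an object of $\calb$. The endomorphism
ring of $P_x$ in $\cala/\calb$ is $\Lambda=RM/RI$, where $I\subseteq M$ is the
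ideal of endomorphisms which factor through some $y<x$.

\begin{lemma}[Lifting invertible matrices]\label{lem:lifting}\
\begin{enumerate}
\item The non-invertible elements of $M$ span a nil ideal $J$ of $\Lambda$, and
$\Lambda=R[x]\oplus J$.
\item The homomorphism $\GL_k(RM)\to\GL_k(\Lambda)$ is surjective for
every $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The ideal $I$ contains no automorphism, for otherwise $x$ would be a
retract of some $y<x$. This gives $\Lambda=R[x]\oplus J$. Let
$\nu\in\Mat_k(J)$, and let $T$ be a finite set of non-invertible elements
whose span contains the entries of $\nu$. For $j\ge1$ let
$F_j\subseteq\Mat_k(\Lambda)$ be the additive group generated by the elements
$cw$, where $c\in\Mat_k(R)$ and $w$ is a product of at least $j$ elements
of~$T$. Elements of $\Mat_k(R)$ commute with elements of $M$, so
$F_iF_j\subseteq F_{i+j}$. By (F2), $F_n=0$ for some $n$. Hence $\nu\in F_1$ is
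nilpotent.

(ii) Since $R[x]$ is a subring of $RM$, it suffices to lift $1+\nu$ with $\nu$
as above. If $\nu'=\sum_ic_iw_i$ is a sum of generators of $F_j$, then
\[
(1+\nu')\prod_i(1-c_iw_i)\in1+F_{j+1}.
\]
Iterating, we write $(1+\nu)^{-1}$ as a product of elements $1-cw$ with
$c\in\Mat_k(R)$ and $w\in M$ non-invertible. Let $e$ be a Fitting idempotent of
such a $w$. By Lemma~\ref{lem:fitting} we have $we\in I$ and
\[
(w-we)^m=w^m(1-e)=0\quad\text{in }\IZ M.
\]
So $1-c(w-we)$ is invertible over $RM$ and lifts $1-cw$.
\end{proof}

\begin{lemma}[Adjoining one object]\label{lem:step}
The inclusion and $E_x$ induce an isomorphism
$K_0(\calb)\oplus K_0(R[x])\to K_0(\cala)$.
\end{lemma}

\begin{proof}
Every object of $\cala/\calb$ is a retract of some $P_x^k$. Hence
$F=\hom_{\cala/\calb}(P_x,-)$ embeds $\cala/\calb$ fully faithfully into the
finitely generated projective $\Lambda$-modules, and
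$F(E_xQ)\cong Q\otimes_{R[x]}\Lambda$. The homomorphism
\[
K_0(\cala)\to K_0(R[x]),\qquad[P]\mapsto[F(P)/F(P)J],
\]
vanishes on the image of $K_0(\calb)$ and is left inverse to $E_x$. It remains
to prove that the map in the lemma is surjective and that
$K_0(\calb)\to K_0(\cala)$ is injective.

Let $P\in\cala$, and put $Q=F(P)/F(P)J$ and $P'=E_xQ$. The modules $F(P)$ and
$F(P')$ are isomorphic modulo the nil ideal $J$, hence isomorphic by Nakayama's
lemma. So there are $f\colon P\to P'$ and $g\colon P'\to P$ which are mutually
inverse in $\cala/\calb$. We continue as in Heller's treatment of stable
isomorphism~\cite{Heller}. Write $\id_P-gf=\beta\alpha$ with
$\alpha\colon P\to B$, $\beta\colon B\to P$, and $B\in\calb$. Then
$(f,\alpha)\colon P\to P'\oplus B$ is split injective, with a complement
$C\in\cala$. It is an isomorphism in $\cala/\calb$, so $\id_C$ factors through
an object of $\calb$, and $C\in\calb$. The equation $[P]=[E_xQ]+[B]-[C]$ proves
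surjectivity.

Now let $B_1,B_2\in\calb$ have the same class in $K_0(\cala)$. After adding the
same object of $\calb$ to both, we have an isomorphism
$\varphi\colon B_1\oplus X\to B_2\oplus X$ with $X=P_x^k$. Its component
$\theta\colon X\to X$ is invertible in $\cala/\calb$. By
Lemma~\ref{lem:lifting}~(ii) we can compose $\varphi$ with an automorphism of
$X$ and arrange that $\theta=\id_X-\beta\alpha$ with $\alpha\colon X\to B$,
$\beta\colon B\to X$, and $B\in\calb$. On $X\oplus B$ we have
\[
\begin{pmatrix}1&\beta\\0&1\end{pmatrix}
\begin{pmatrix}\theta&0\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\\alpha&1\end{pmatrix}
=\begin{pmatrix}1&\beta\\\alpha&1\end{pmatrix}.
\]
Composing $\varphi\oplus\id_B$ with these two elementary automorphisms gives an
isomorphism $B_1\oplus X\oplus B\to B_2\oplus X\oplus B$ whose component
$X\to X$ is the identity. Clearing the row and the column of this entry leaves
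an isomorphism $B_1\oplus B\cong B_2\oplus B$. Thus $[B_1]=[B_2]$ in
$K_0(\calb)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:splitting}]
We show by transfinite induction that
$\bigoplus_{y\in D}K_0(R[y])\to K_0(\calp_D)$ is bijective for every initial
segment $D$ of $\iso(\Gamma)$. This is trivial for $D=\emptyset$. If $D$ has a
largest element, apply Lemma~\ref{lem:step}. Otherwise both sides are the
colimits of their values on the smaller initial segments. The case
$D=\iso(\Gamma)$ is the theorem.
\end{proof}

\begin{corollary}[Quasi-finite categories and finite monoids]
\label{cor:monoids}
Let $R$ be any ring.
\begin{enumerate}
\item If $\Gamma$ is quasi-finite or has finite endomorphism monoids, then
\[
K_0(R\Gamma)\cong\Split K_0(R\Gamma^\natural).
\]
The map $E$ for $\Gamma$ itself is injective. If $K_0(R)\ne0$, it is bijective
if and only if $\Gamma$ is Cauchy complete.
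\item If $M$ is a finite monoid, then $K_0(RM)\cong\bigoplus_JK_0(RG_J)$, where
$J$ runs through the regular $\mathcal J$-classes and $G_J$ is a maximal
subgroup in $J$. In particular $K_0(\IZ M)$ is finitely generated, and its rank
is the number of these classes.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Apply Lemma~\ref{lem:quasi-finite} and Theorem~\ref{the:splitting} to
$\Gamma^\natural$. The map $E$ for $\Gamma$ becomes the inclusion of the
summands indexed by $\iso(\Gamma)\subseteq\iso(\Gamma^\natural)$, and every
summand contains $K_0(R)$.

(ii) Two idempotents of $M$ are isomorphic in $M^\natural$ if and only if they
lie in the same $\mathcal J$-class, and the automorphism group of an idempotent
is the maximal subgroup at it (see Steinberg~\cite[Chapter~1]{Steinberg-book}).
For a finite group $G$, the group $K_0(\IZ G)$ is the sum of $\IZ$ and a finite
group by Swan~\cite{Swan}.
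\end{proof}

\section{M\"obius inversion}\label{sec:moebius}

In Subsection~\ref{subsec:chains} we extend the chain formula to all Cauchy
complete quasi-finite categories. Subsection~\ref{subsec:bimodules} proves a
nilpotence theorem for the action of bimodules on $K_0$ of finite group rings.
We use it in Subsection~\ref{subsec:cartan} to decide when ordinary evaluation
is bijective. The $L^2$-rank is the subject of Subsection~\ref{subsec:L2}.

\subsection{M\"obius inversion modulo degeneracies}\label{subsec:chains}

\begin{definition}[Degeneracy system]
A set $\cald$ of morphisms of $\Gamma$ is a \emph{degeneracy system} if the
following hold.
\begin{itemize}
\item[(D1)] If $u\in\cald$, then $vug\in\cald$ for every morphism $v$ and
isomorphism $g$ for which the composite is defined.
\item[(D2)] No split monomorphism lies in $\cald$.
\item[(D3)] Every morphism inside a block which is not a split monomorphism
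lies in $\cald$.
\end{itemize}
Put $\mor^\cald(y,x)=\mor(y,x)\setminus\cald$. For an $R\Gamma$-module $P$
define the $R[y]$-module
\[
\Res^\cald_yP=P(y)\Big/\sum_{(u\colon y\to z)\in\cald}\im P(u).
\]
\end{definition}

Every category has a largest degeneracy system $\cald_{\max}$, which consists
of all morphisms that are not split monomorphisms. The corresponding functors
are analogues of the normalization of a simplicial module and of the
Sch\"utzenberger representations of a monoid. There is also a smallest system
$\cald_{\min}$, which consists of the composites $vu$ with $u$ as in (D3). For
an EI-category $\cald_{\min}$ is empty, and $\Res_y^{\cald_{\min}}P=P(y)$.

An \emph{$l$-chain from $y$ to $x$} is a sequence $c=(x_0,\dots,x_l)$ of
pairwise distinct elements of $\iso(\Gamma)$ with $x_0=y$ and $x_l=x$. It
determines the $\aut(x)$-$\aut(y)$-biset
\[
B^\cald(c)=\mor^\cald(x_{l-1},x_l)\times_{\aut(x_{l-1})}\cdots
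\times_{\aut(x_1)}\mor^\cald(x_0,x_1),
\]
which for $l=0$ means $\aut(x)$.

\begin{theorem}[$K$-theoretic M\"obius inversion for quasi-finite categories]
\label{the:chains}
Let $\Gamma$ be a Cauchy complete quasi-finite category with a degeneracy
system $\cald$. Suppose that the stabilizer of each morphism outside $\cald$
has order invertible in $R$; for $\cald_{\max}$ this holds for every ring. Then
\[
\Res^\cald\colon K_0(R\Gamma)\to\Split K_0(R\Gamma),\qquad
[P]\mapsto\bigl([\Res^\cald_yP]\bigr)_y,
\]
is an isomorphism. The inverse $\mu^\cald$ of $\omega^\cald=\Res^\cald\circ E$
has the entries
\[
K_0(R[x])\to K_0(R[y]),\qquad
[Q]\mapsto\sum_{l\ge0}(-1)^l\sum_c\bigl[Q\otimes_{R[x]}RB^\cald(c)\bigr],
\]
where $c$ runs through the $l$-chains from $y$ to $x$. In particular
$S=\mu^\cald\circ\Res^\cald$.
\end{theorem}

\begin{proof}
Split monomorphisms have trivial stabilizers, which explains the remark on
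$\cald_{\max}$. By (D1) we have $\Res^\cald_yP_x=R\mor^\cald(y,x)$. By the
hypotheses this is a finitely generated projective $R[y]$-module, and for fixed
$x$ it vanishes for all but finitely many $y$. So $\Res^\cald$ is defined, and
\[
\Res^\cald_yE_xQ\cong Q\otimes_{R[x]}R\mor^\cald(y,x).
\]
The category $\Gamma$ is a Fitting category by Lemma~\ref{lem:quasi-finite}.
Hence $\mor^\cald(x,x)=\aut(x)$ by (D2), (D3), and (F1). Thus
$\omega^\cald=\id+\nu$, where $\nu$ has zero diagonal.

The entries of $\nu^l$ are sums of the maps $-\otimes RB^\cald(c)$ over
sequences $c=(x_0,\dots,x_l)$ in which consecutive terms are distinct. Suppose
that $B^\cald(c)\ne\emptyset$ and $x_i=x_j$ for some $i<j$. Then
$x_i,\dots,x_j$ lie in one block, and (D3) gives $x_i\prec\cdots\prec x_j=x_i$,
contrary to (F1). So only $l$-chains contribute. Since only finitely many
isomorphism classes map to $x$, the map $\nu^l$ vanishes on $K_0(R[x])$ for
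large $l$. Therefore $\sum_l(-1)^l\nu^l$ is inverse to $\omega^\cald$. Finally,
$E$ is bijective by Theorem~\ref{the:splitting}.
\end{proof}

For an EI-category and $\cald=\cald_{\min}=\emptyset$, this is the inversion
formula of Fiore--L\"uck--Sauer~\cite[Theorem~6.22]{FLS}.

\subsection{Bimodules with the same character}\label{subsec:bimodules}

In this subsection $k$ is a subring of $\IQ$ and
$A=kG_1\times\dots\times kG_r$, where the $G_i$ are finite groups. For a
$k$-algebra $R$ put $A_R=R\otimes_kA$. An $A$-$A$-bimodule $W$ which is
finitely generated projective as a right module induces an endomorphism
\[
\omega_W\colon K_0(A_R)\to K_0(A_R),\qquad[P]\mapsto[P\otimes_AW],
\]
which is natural in $R$. We use two classical facts about a finite group $G$
and a prime $\ell$ (see Serre~\cite[Sections~15.2 and~16.1]{Serre}). Two
$G$-lattices in the same rational representation have the same composition
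factors modulo $\ell$. Two finite-dimensional projective representations of $G$
over a field of characteristic $\ell$ are isomorphic if they have the same
composition factors.

\begin{theorem}[Nilpotence]\label{the:nilpotence}
Let $W$ and $W'$ be $A$-$A$-bimodules which are finitely generated projective
as right modules. If the bimodules $\IC\otimes_kW$ and $\IC\otimes_kW'$ are
isomorphic, then
\[
(\omega_W-\omega_{W'})^2=0\quad\text{on }K_0(A_R)
\]
for every $k$-algebra $R$.
\end{theorem}

\begin{proof}
Put $\delta=\omega_W-\omega_{W'}$. Rational representations of a finite group
are determined by their characters, so $\IQ\otimes_kW\cong\IQ\otimes_kW'$.
Clearing denominators, we find bimodule maps $v\colon W\to W'$ and
$v'\colon W'\to W$ such that $v'v$ and $vv'$ are multiplication by an integer
$m\ge1$.

\emph{Step 1: $\delta=0$ if $mR=0$.} The functor $K_0$ respects finite products
and does not change when we divide by a nilpotent ideal. So we may assume that
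$R$ is an $\IF_\ell$-algebra for a prime $\ell$ which is not invertible in $k$.
Let $\overline A=A/\ell A$, and let $\Sigma$ be the quotient of $\overline A$
by its radical. Then $K_0(A_R)\to K_0(R\otimes_{\IF_\ell}\Sigma)$ is bijective.
Its composite with $\omega_W$ sends $[P]$ to $[P\otimes_{\overline A}V]$, where
$V=W\otimes_A\Sigma$. Define $V'$ likewise.

For every finite-dimensional $\overline A$-$\Sigma$-bimodule $U$, the module
$P\otimes_{\overline A}U$ is finitely generated projective over
$R\otimes_{\IF_\ell}\Sigma$ and depends exactly on $U$. Indeed, for $P=A_R$ it
is $R\otimes_{\IF_\ell}U$, and $\Sigma$ is semisimple. So it suffices to show
that the bimodules $V$ and $V'$ have the same composition factors.

This can be checked over an algebraic closure $F$ of $\IF_\ell$. We indicate
extension of scalars by a subscript. Since $\IF_\ell$ is perfect, $\Sigma_F$ is
the quotient of $A_F$ by its radical. The multiplicities of the simple
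bimodules in $V_F$ are the numbers $\dim_F\varepsilon V_F\varepsilon'$, where
$\varepsilon$ and $\varepsilon'$ are primitive idempotents of $A_F$. By the
first fact above, the bimodules $W_F$ and $W'_F$ have the same composition
factors. Hence so do the right $A_F$-modules $\varepsilon W_F$ and
$\varepsilon W'_F$. These are projective, so they are isomorphic by the second
fact. Tensoring with $\Sigma_F$ gives $\varepsilon V_F\cong\varepsilon V'_F$ as
right modules, and the multiplicities agree.

\emph{Step 2: the general case.} Let $\xi\in K_0(A_R)$ and write
$\delta\xi=[P]-[P']$. By Step~1 and naturality, this class vanishes in
$K_0(A_{R/mR})$. After adding a free module to $P$ and $P'$, we find a map
$u\colon P\to P'$ which is an isomorphism modulo $m$. As in the usual proof
that classes with disjoint supports have product zero, we form the tensor
product of two complexes of length one,
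\[
C_*=\bigl(P\xrightarrow{u}P'\bigr)\otimes_A\bigl(W\xrightarrow{v}W'\bigr).
\]
This is a finite complex of finitely generated projective $A_R$-modules, and
$\sum_i(-1)^i[C_i]=\delta^2\xi$. It suffices to show that $C_*$ is acyclic.

The map $v'$ yields a null-homotopy of multiplication by $m$, so $m$
annihilates $H_*(C_*)$. The complex $C_*/mC_*$ is contractible because $u$ is
an isomorphism modulo $m$. Lift a contraction to maps $h\colon C_i\to C_{i+1}$,
and put $\psi=\id-dh-hd$. This chain map is homotopic to the identity and has
image in $mC_*$. By projectivity $\psi=m\phi$ for some module maps
$\phi\colon C_i\to C_i$, which need not commute with $d$. Let $z$ be a cycle
and $y=\phi(z)$. Then $m\,dy=d\psi(z)=0$, and therefore
\[
d\psi(y)=\psi(dy)=\phi(m\,dy)=0.
\]
So $\psi(y)$ is a cycle, and in homology $[z]=[\psi^2(z)]=m[\psi(y)]=0$.
\end{proof}

\subsection{M\"obius inversion and the Cartan determinant}\label{subsec:cartan}

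\begin{definition}[Categories admitting restriction]
A category $\Gamma$ \emph{admits restriction over $R$} if for each $x$ only
finitely many $y\in\iso(\Gamma)$ have $\mor(y,x)\ne\emptyset$, and each
$R[y]$-module $R\mor(y,x)$ has a finite projective resolution. We then put
\[
\Res\colon K_0(R\Gamma)\to\Split K_0(R\Gamma),\quad[P]\mapsto([P(y)])_y,
\qquad\text{and}\qquad\omega=\Res\circ E.
\]
\end{definition}

For $R\ne0$ this is exactly what is needed to define $\Res$ on the modules
$P_x$. It suffices for all $P$, because having a finite projective resolution
passes to direct summands.

A finite category admits restriction over $R$ if and only if all stabilizers
have order invertible in $R$. If they do, each $R\mor(y,x)$ is projective.
Conversely, let $L$ be a subgroup of prime order $\ell$ in the stabilizer of a
morphism $y\to x$. The trivial $RL$-module $R$ is a summand of $R\mor(y,x)$,
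so it has finite projective dimension. Hence
$R/\ell R=\operatorname{Ext}^{2i}_{RL}(R,R)=0$ for large $i$.

Let $\Gamma$ be finite and Cauchy complete. The group $\Split K_0(\IC\Gamma)$
is free of finite rank. Denote the map $\omega$ on it by $\omega_\IC$, and put
\[
p_\Gamma(t)=\det(t-\omega_\IC)\in\IZ[t],\qquad d(\Gamma)=\det\omega_\IC.
\]
The integer $d(\Gamma)$ is the Cartan determinant of the complex category
algebra of a skeleton of $\Gamma$. Indeed, in the basis of simple modules the
entries of $\omega_\IC$ are $\dim_\IC\hom(E_yQ',E_xQ)$. So $\omega_\IC$ and the
Cartan matrix represent the same bilinear form on $K_0(\IC\Gamma)$, and by
Theorem~\ref{the:splitting} they do so in two $\IZ$-bases. If all automorphism
groups are trivial, then $d(\Gamma)=\det(|\mor(y,x)|)_{x,y\in\iso(\Gamma)}$.

\begin{theorem}[The criterion for M\"obius inversion]\label{the:cartan}
Let $\Gamma$ be a finite Cauchy complete category.
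\begin{enumerate}
\item If $\Gamma$ admits restriction over $R$, then $p_\Gamma(\omega)^2=0$ on
$\Split K_0(R\Gamma)$. The kernel and the cokernel of $\Res$ are annihilated by
$d(\Gamma)^2$.
\item The following are equivalent:
\begin{itemize}
\item[(a)] $\Res$ is bijective for every ring over which $\Gamma$ admits
restriction;
\item[(b)] $\Res$ is bijective for $R=\IC$;
\item[(c)] $d(\Gamma)=\pm1$.
\end{itemize}
In this case the inverse of $\omega$ is $\mu=q(\omega)$ for all these rings,
where $q\in\IZ[t]$ is defined by $p_\Gamma(t)^2=d(\Gamma)^2-tq(t)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $k$ be obtained from $\IZ$ by inverting the orders of the stabilizers,
so that $R$ is a $k$-algebra. With $x$ and $y$ running through $\iso(\Gamma)$,
put
\[
A=\prod_xk\aut(x),\qquad B=\bigoplus_{x,y}k\mor(y,x).
\]
The bimodule $B$ is finitely generated projective as a right $A$-module. We
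have $\Split K_0(R\Gamma)=K_0(A_R)$ and $\omega=\omega_B$. Write
$p_\Gamma(t)=\sum_i(a_i-a'_i)t^i$ with integers $a_i,a_i'\ge0$, and put
\[
W=\bigoplus_i(B^{\otimes_Ai})^{a_i},\qquad
W'=\bigoplus_i(B^{\otimes_Ai})^{a'_i},\qquad\text{where }B^{\otimes_A0}=A.
\]
Then $\omega_W-\omega_{W'}=p_\Gamma(\omega)$ over every $k$-algebra. Over $\IC$
this map is zero by the Cayley--Hamilton theorem. Since $A_\IC$ is a product of
matrix algebras, the matrix entries of $\omega_W$ on $K_0(A_\IC)$ are the
multiplicities of the simple bimodules in $\IC\otimes_kW$. Hence
$\IC\otimes_kW\cong\IC\otimes_kW'$, and Theorem~\ref{the:nilpotence} gives
$p_\Gamma(\omega)^2=0$ over $R$. Thus
$\omega\,q(\omega)=q(\omega)\,\omega=d(\Gamma)^2\cdot\id$. The claim about
$\Res=\omega\circ S$ follows, because $S$ is bijective.

(ii) Assertion~(i) gives (c)~$\Rightarrow$~(a) and the formula for $\mu$. The
implication (a)~$\Rightarrow$~(b) is trivial. Condition~(b) says that the
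integer matrix $\omega_\IC$ is invertible, which is~(c).
\end{proof}

\begin{corollary}[Infinite categories and the finiteness obstruction]
\label{cor:blocks}
Let $\Gamma$ be a Cauchy complete category which admits restriction over $R$.
Suppose that each block $\Delta$ of $\Gamma$ is a groupoid, or is finite with
$d(\Delta)=\pm1$. Then $E$, $\Res$, and $\omega$ are bijective. If $\Gamma$ is
of type (FP$_R$), then so is each $\aut(x)$, and for $\mu=\omega^{-1}$ we have
\[
S\bigl(o(\Gamma;R)\bigr)=\mu\Bigl(\bigl(o(\aut(x);R)\bigr)_{x\in\iso(\Gamma)}\Bigr).
\]
\end{corollary}

\begin{proof}
Each $\End(x)$ is a group or is finite, so $E$ is bijective by
Lemma~\ref{lem:quasi-finite} and Theorem~\ref{the:splitting}. Consider the
finite subsets $Y\subseteq\iso(\Gamma)$ which contain, with $x$, every $y$ that
maps to $x$. The subgroups $\bigoplus_{x\in Y}K_0(R[x])$ are invariant under
$\omega$, and their directed union is $\Split K_0(R\Gamma)$. Each of them has a
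finite invariant filtration with quotients $\Split K_0(R\Delta)$, on which
$\omega$ induces the map $\omega$ of the block $\Delta$. For a groupoid this
map is the identity. A block is closed under retracts, hence Cauchy complete,
so for a finite block Theorem~\ref{the:cartan} applies. Thus $\omega$ and
$\Res$ are bijective.

Evaluating a finite projective resolution of $\underline R$ at $x$ gives a
finite resolution of the trivial $R[x]$-module $R$ by modules which have finite
projective resolutions. So $R$ has one too, and additivity shows that
$\Res(o(\Gamma;R))=(o(\aut(x);R))_x$. Now apply $\mu$.
\end{proof}

For EI-categories the corollary allows infinite stabilizers, provided that they
are of type (FP$_R$).

\begin{example}[Some Cartan determinants]
If $\IC\Gamma$ has finite global dimension, then $d(\Gamma)=\pm1$ by
Eilenberg~\cite{Eilenberg}. By Putcha~\cite{Putcha} this applies to
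$\Gamma=M^\natural$ for every finite regular monoid $M$, such as the monoid of
self-maps of a finite set. On the other hand, for $M=\{1,t,0\}$ with $t^2=0$
the category $M^\natural$ has
$\omega_\IC=\left(\begin{smallmatrix}3&1\\1&1\end{smallmatrix}\right)$ and
$d=2$. Leinster's category without a weighting, studied
in~\cite[Section~10]{FLS}, has $d=0$. Theorem~\ref{the:chains} applies to all
of these.
\end{example}

\subsection{M\"obius inversion and the $L^2$-rank}\label{subsec:L2}

Let $G$ be a group and $f$ an endomorphism of a finitely generated projective
$\IQ G$-module. Extend $f$ by zero to a free module, and let $\tau(f)\in\IQ$ be
the coefficient of $1\in G$ in the sum of the diagonal entries of its matrix.
This does not depend on the choices. If $f$ is idempotent, then $\tau(f)$ is
the \emph{$L^2$-rank} $\rk^{(2)}$ of its image, that is, the von Neumann
dimension of the induced module over the group von Neumann algebra
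(see~\cite[Theorem~5.2]{FLS}). The following trace computation is in the spirit
of Bass~\cite{Bass}. It replaces~\cite[Lemma~6.28]{FLS}, which assumes
condition~(I), namely that $K_0(\IQ H)\otimes\IQ$ is generated by modules
induced from finite subgroups.

\begin{lemma}[$L^2$-rank and bisets]\label{lem:biset}
Let $X$ be an $H$-$G$-biset which is free as a left $H$-set and has finitely
many orbits and finite stabilizers as a right $G$-set. Then every finitely
generated projective $\IQ H$-module $Q$ satisfies
\[
\rk^{(2)}(Q\otimes_{\IQ H}\IQ X)=\rk^{(2)}(Q)\cdot\rk^{(2)}(\IQ X).
\]
\end{lemma}

\begin{proof}
For $a\in\IQ H$ let $\lambda_a$ be left multiplication by $a$ on $\IQ X$. We
claim that $\tau(\lambda_h)=0$ for $1\ne h\in H$. Only the orbits $sG$ with
$hsG=sG$ contribute. For such an orbit write $hs=sg$, let $L$ be the stabilizer
of $s$ in $G$, and put $e_L=|L|^{-1}\sum_{l\in L}l$. Under the isomorphism
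$\IQ[sG]\cong e_L\IQ G$, the map $\lambda_h$ sends $e_L$ to $e_Lg$. We have
$g\notin L$ because $hs\ne s$. So the coefficient of $1$ in $e_Lg$ is zero,
which proves the claim.

Let $Q$ be the image of an idempotent matrix $(a_{ij})$ over $\IQ H$. Then
$Q\otimes_{\IQ H}\IQ X$ is the image of $(\lambda_{a_{ij}})$, and its
$L^2$-rank is $\sum_i\tau(\lambda_{a_{ii}})$. By the claim this is
$\rk^{(2)}(Q)\cdot\tau(\id_{\IQ X})$.
\end{proof}

We apply $\rk^{(2)}$ componentwise to $\Split K_0(\IQ\Gamma)$. For a Fitting
category of type (FP$_\IQ$) put
\[
\widetilde\chi^{(2)}_f(\Gamma)=\rk^{(2)}\bigl(S(o(\Gamma;\IQ))\bigr)
\in\bigoplus_{\iso(\Gamma)}\IQ,
\]
and let $\widetilde\chi^{(2)}(\Gamma)$ be the sum of its components. For
EI-categories these are the functorial $L^2$-Euler characteristic and the
$L^2$-Euler characteristic of~\cite{FLS}, by Theorem~5.22 there. For
quasi-finite $\Gamma$ let $\overline\omega^{(2)}$ be the endomorphism of
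$\bigoplus_{\iso(\Gamma)}\IQ$ whose entry from $x$ to $y$ is
$\rk^{(2)}(\IQ\mor(y,x))$.

\begin{theorem}[The $L^2$-rank without condition (I)]\label{the:L2}
Let $\Gamma$ be a free, quasi-finite, Cauchy complete category. Then
\[
\rk^{(2)}\circ\,\omega=\overline\omega^{(2)}\circ\rk^{(2)}
\quad\text{on }\Split K_0(\IQ\Gamma).
\]
If $\Gamma$ is of type (FP$_\IQ$), then
$\overline\omega^{(2)}\bigl(\widetilde\chi_f^{(2)}(\Gamma)\bigr)
=\bigl(\chi^{(2)}(\aut(x))\bigr)_{x\in\iso(\Gamma)}$. In particular,
Theorems~6.34 and~6.35 of~\cite{FLS} hold without condition~(I).
\end{theorem}

\begin{proof}
The first equation is Lemma~\ref{lem:biset} for the bisets $\mor(y,x)$. Apply
it to $S(o(\Gamma;\IQ))$. As in the proof of Corollary~\ref{cor:blocks},
$\omega$ sends this element to $(o(\aut(x);\IQ))_x$, whose $L^2$-rank is
$(\chi^{(2)}(\aut(x)))_x$. In the EI case $\omega$ and $\overline\omega^{(2)}$
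are invertible (for the latter see~\cite[Theorem~6.31]{FLS}), so $\rk^{(2)}$
intertwines their inverses as well.
\end{proof}

\section{Comparison with the results of Leinster}\label{sec:leinster}

We construct weightings from finite projective resolutions and lift one of
Leinster's inversion formulas to $K$-theory. A \emph{weighting} on a finite
skeletal category is a family of rational numbers $k^x$ with
$\sum_x|\mor(y,x)|\,k^x=1$ for all $y$. If both $\Gamma$ and
$\Gamma^{\mathrm{op}}$ have weightings, then Leinster's Euler characteristic is
$\chi_L(\Gamma)=\sum_xk^x$. Fiore--L\"uck--Sauer obtain weightings for free
EI-categories and from finite free
resolutions~\cite[Lemma~7.3 and Theorem~7.6]{FLS}.

\begin{theorem}[Weightings from projective resolutions]
Let $\Gamma$ be finite, skeletal, and Cauchy complete.
\begin{enumerate}
\item If $\Gamma$ is free and of type (FP$_\IQ$), then
$\widetilde\chi_f^{(2)}(\Gamma)$ is a weighting.
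\item If $\Gamma$ is of type (FP$_\IZ$), then $\widetilde\chi_f^{(2)}(\Gamma)$
is an integral weighting, and $\widetilde\chi^{(2)}(\Gamma)$ is the Euler
characteristic $\chi(B\Gamma;\IQ)$ of the classifying space.
\end{enumerate}
In both cases $\chi_L(\Gamma)=\widetilde\chi^{(2)}(\Gamma)$ whenever the left
side is defined.
\end{theorem}

\begin{proof}
Let $k^x$ be the components of $\widetilde\chi_f^{(2)}(\Gamma)$.

(i) For a finite group, the $L^2$-rank is the dimension divided by the group
order. So Theorem~\ref{the:L2} reads
$\sum_xk^x\,|\mor(y,x)|/|\aut(y)|=1/|\aut(y)|$.

(ii) By Swan~\cite[Theorem~8.1]{Swan}, a finitely generated projective module
over the integral group ring of a finite group becomes free over the rational
group ring. Theorem~\ref{the:splitting} for $R=\IZ$ therefore shows that
$o(\Gamma;\IQ)$ is an integral combination of the classes $[P_x]$. Its
coefficients are the $k^x$, since $\rk^{(2)}(\IQ[x])=1$. Taking the dimension
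of the value at $y$ gives $1=\sum_x|\mor(y,x)|\,k^x$. Induction to the trivial
category sends each $[P_x]$ to $1\in K_0(\IQ)$, and it sends $o(\Gamma;\IQ)$ to
$\chi(B\Gamma;\IQ)$ by~\cite[Theorem~4.15]{FLS}.
\end{proof}

\begin{remark}[The role of Cauchy completeness]
The monoid $\{1,e\}$ with $e^2=e$ is of type (FP$_\IZ$) and has a contractible
classifying space, but $\chi_L=1/2$. Moreover, the splitting functor $S_x$
of~\cite{FLS} divides by the image of $e$ and so annihilates $\underline R$.
Hence the Euler characteristic defined there is $0$ for this directly finite
category, and the identity $\chi(\Gamma;R)=\chi(B\Gamma;R)$
of~\cite[Theorem~4.20]{FLS} requires more than direct finiteness. We have not
used that statement.
\end{remark}

\begin{example}[Factorization systems]
Let $\Gamma$ be quasi-finite with an epi-mono factorization system
$(\cale,\calm)$, and let the stabilizers have order invertible in $R$.
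Factoring an idempotent splits it, so $\Gamma$ is Cauchy complete. An
endomorphism which is monic or epic has the identity as its Fitting idempotent
and is therefore invertible. Hence $\cale$ and $\calm$ are quasi-finite
EI-categories. Uniqueness of factorizations gives an isomorphism of bisets
\[
\mor(y,x)\cong\coprod_{z\in\iso(\Gamma)}\calm(z,x)\times_{\aut(z)}\cale(y,z).
\]
So $\omega_\Gamma=\omega_\cale\circ\omega_\calm$. It follows that $\Res$ is
bijective and $\mu_\Gamma=\mu_\calm\circ\mu_\cale$, even if $\Gamma$ has
infinite blocks which are not groupoids. This is the $K$-theoretic form of
Leinster~\cite[Theorem~1.6]{Leinster}, and the factorization of $\omega$
follows his proof.
\end{example}

\section{Examples without splitting or without M\"obius inversion}
\label{sec:examples}

The first two examples concern Theorem~\ref{the:splitting}. The third shows
that the equivalence of (a) and (b) in Theorem~\ref{the:cartan} does not extend
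to all Cauchy complete quasi-finite categories.

\begin{example}[Both axioms are needed]
Let $N$ be the monoid $\{1,t^2,t^3,t^4,\dots\}$. It is Cauchy complete,
satisfies (F1), and has trivial unit group. The ring $\IQ N$ is the coordinate
ring of a cusp, so $K_0(\IQ N)\cong\IZ\oplus\Pic(\IQ N)\cong\IZ\oplus\IQ$ (see
Weibel~\cite[Section~I.3]{Weibel}). Hence $E$ is not surjective.

The product $N'$ of $N$ with the bicyclic monoid $\langle a,b\mid ba=1\rangle$
is Cauchy complete and has trivial unit group. It satisfies (F2), because its
object is a proper retract of itself. Since $K_0(\IQ N)$ is a retract of
$K_0(\IQ N')$, the map $E$ is again not surjective.

We do not know whether $E$ is bijective for every Cauchy complete category
whose endomorphisms are all group-bound.
\end{example}

\begin{example}[No splitting of $K_1$]
For $M=\{1,t,0\}$ with $t^2=0$ we have $\IQ M\cong\IQ\times\IQ[t]/(t^2)$. So
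$K_1(\IQ M)\cong\IQ^\times\oplus\IQ^\times\oplus\IQ$. The two maximal subgroups
are trivial and account only for the first two summands.
\end{example}

\begin{example}[M\"obius inversion over $\IC$ but not over a $\IC$-algebra]
Define a finite category $\Gamma_0$ with objects $z,x_1,x_2$ as follows. Each
of the nine morphism sets contains two elements $[1]$ and $[-1]$, and
$\id_z=[1]$. The only other morphisms are $\id_{x_1}$, $\id_{x_2}$, and
\[
a\colon x_1\to x_1,\qquad b\colon x_1\to x_2,\qquad c\colon x_2\to x_1.
\]
Put $\sigma([\pm1])=\pm1$ and $\sigma(c)=-1$, and put $\sigma(f)=1$ for all
other $f$. If neither $f$ nor $f'$ is one of the $\id_{x_i}$, their composite
is $[\sigma(f)\sigma(f')]$. Let $\Gamma$ have the same objects, and as
morphisms the pairs $(f,n)$ with $f$ in $\Gamma_0$ and $n\in\IZ$, composed by
\[
(f,n)(f',n')=(ff',\,\sigma(f')n+n').
\]
Then $\aut(x_i)=\IZ$, and $\End(z)$ is the infinite dihedral group. All
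stabilizers are trivial, so $\Gamma$ is quasi-finite and admits restriction
over every ring. The only idempotents other than identities are the elements
$([1],0)\in\End(x_i)$, which split through $z$. So $\Gamma$ is Cauchy complete
and $E$ is bijective.

The morphisms $([\pm1],n)\colon x_i\to x_j$ form the biset
$\mor(z,x_j)\times_{\aut(z)}\mor(x_i,z)$, and the diagonal entry of $\omega$ at
$z$ is the identity. Clearing the row and the column of $z$ therefore cancels
exactly the contribution of these morphisms. What remains is the endomorphism
$\left(\begin{smallmatrix}2&1\\\alpha&1\end{smallmatrix}\right)$ of
$K_0(R[t^{\pm1}])^2$, where $\alpha$ is induced by $t\mapsto t^{-1}$. Hence
$\Res$ is bijective if and only if $2-\alpha$ is an automorphism of
$K_0(R[t^{\pm1}])$.

For $R=\IC$ this group is $\IZ$ and $\alpha=\id$, so $\Res$ is bijective. Now
let $R=\{f\in\IC[s]\mid f(0)=f(1)\}$. The Units--Pic sequence of the conductor
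square (see Weibel~\cite[Theorem~I.3.10]{Weibel}) gives an isomorphism
$\Pic(R[t^{\pm1}])\cong\IC[t^{\pm1}]^\times$ compatible with $\alpha$. The
determinant followed by the degree in $t$ is thus a surjection
$K_0(R[t^{\pm1}])\to\IZ$ under which $\alpha$ becomes $-1$. On this quotient
$2-\alpha$ is multiplication by $3$, so $\Res$ is not surjective over $R$.
\end{example}

\end{document}
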